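\documentclass[a4paper,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=(\roman*)}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Openness and Local Assignability of the Lyapunov Spectrum\\ for Arbitrary Linear Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
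The Lyapunov spectrum of a linear system is called open if every nearby spectrum can be realized by a small perturbation of the coefficients. This property underlies the local version of pole placement for time-varying systems. So far it has been established under additional assumptions such as regularity, diagonalizability or stability of the exponents.

We prove that the spectrum of every system with bounded coefficients is open, with the best possible constant: any ordered vector at distance less than $r$ from the spectrum is the spectrum of a perturbation of norm less than $r$. The proof writes the solutions as bounded images of solutions of a constant diagonal model. Perturbations of the model are controlled through its induced systems on exterior powers and are then carried over to the original system.

As a consequence, uniform complete controllability alone implies proportional local assignability of the Lyapunov spectrum, in continuous and in discrete time.
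\end{abstract}

\tableofcontents

\section{Introduction}

\emph{Assignment of Lyapunov exponents} is the time-varying counterpart of pole placement. The problem was formulated by Tonkov and Zabello in 1975 (see \cite{MK25,MP12} for its history). Given a control system $\dot x=A(t)x+B(t)u$ with bounded coefficients, one looks for a feedback $u=F(t)x$ such that the closed-loop system has a prescribed Lyapunov spectrum. For uniformly completely controllable systems, Popova \cite{Pop07} showed that every spectrum can be assigned, under a mild continuity assumption on $B$.

The local version asks for more: a small change of the spectrum should need only a small feedback. Write $\Lambda(A)=(\Lambda_1,\dots,\Lambda_d)$ for the spectrum of $\dot x=A(t)x$. It belongs to the cone $\R^d_{\le}$ of vectors with nondecreasing entries, on which we use the maximum norm $|\cdot|$. The spectrum is \emph{proportionally locally assignable} if there are $\ell,\delta>0$ such that each $\mu\in\R^d_\le$ with $|\mu-\Lambda(A)|<\delta$ equals $\Lambda(A+BF)$ for some $F$ with $\|F\|_\infty\le\ell\,|\mu-\Lambda(A)|$. Makarov and Popova have studied the local problem since the 1990s \cite{MP97}. The principal sufficient conditions are the following.

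\begin{theorem*}[\cite{MP03,MP12}; in discrete time \cite{BBCMNP19}]
Let $(A,B)$ be uniformly completely controllable. Assume that $\dot x=A(t)x$ is regular, or reducible to diagonal form by a Lyapunov transformation, or has stable Lyapunov exponents. Then the Lyapunov spectrum is proportionally locally assignable.
\end{theorem*}

The assumptions on the free system are not related to controllability. They enter because even for $B=I$ it has not been known whether small perturbations reach all nearby spectra. Czornik, Makarov, Niezabitowski, Popova and Zaitsev \cite[Sec.~1]{CMNPZ21} state this question explicitly and call the property \emph{openness} of the Lyapunov spectrum. They give a further sufficient condition, based on \emph{splitted} systems, in which the solutions of a normal basis keep a definite angle to each other for a positive fraction of time. To our knowledge, the general case has remained open. The analogous problem for the dichotomy spectrum, which behaves much better under perturbations, is treated in \cite{ABCD22}.

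The difficulty goes back to Perron \cite{Per30}: Lyapunov exponents are discontinuous. A perturbation designed to shift one exponent slightly can destroy cancellations in the solutions and make other exponents jump. Our first goal is to show that this can always be avoided.

\begin{theorem*}
Let $A$ be bounded and piecewise continuous. For every $\mu\in\R^d_\le$ and every $r>|\mu-\Lambda(A)|$ there is a perturbation $Q$ with
\[
\|Q\|_\infty<r\qquad\text{and}\qquad\Lambda(A+Q)=\mu .
\]
\end{theorem*}

There is no restriction on the dimension, on the multiplicities in $\Lambda(A)$ or $\mu$, or on the distance between them. The bound cannot be improved, as $A=0$ shows.

Our angle estimate borrows a tool from Noethen's treatment \cite{Noe21} of \emph{strong fast invertibility}, a notion due to Quas, Thieullen and Zarrabi \cite{QTZ19}. He passes to the induced systems on exterior powers, at the dimensions singled out by the multiplicities of the exponents. There, strong fast invertibility gives Gr\"onwall estimates for perturbations and, for regular systems, uniform bounds on the angles between fast and slow subspaces. A general system does not have this property. We factor a fundamental matrix as $Y(t)e^{tD}$ with $Y$ bounded and $D$ constant and diagonal. The model $\dot z=Dz$ is strongly fast invertible at every dimension, and its induced systems let us control the angles in its perturbations.

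The inverse of $Y$ is unbounded in general, so most perturbations of the model are useless for the original system. The new observation is that enough of them survive: the symmetric part can be prescribed freely, and a suitable skew-symmetric part then makes the corresponding perturbation of the original system small. We choose the symmetric part as a feedback in the continuous form of Benettin's algorithm \cite{BGGS80,DRV97}, run backward in time. This is done on widely separated time windows, a device familiar since Millionshchikov's work \cite{Mil69}.

Our second goal is to return to the control problem. Combined with the known local attainability of uniformly completely controllable systems, the theorem above removes all assumptions on the free system.

\begin{theorem*}
The Lyapunov spectrum of every uniformly completely controllable system with bounded coefficients is proportionally locally assignable.
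\end{theorem*}

Both results are also proved in discrete time, which is the setting of \cite{BBCMNP19,CMNPZ21}.

\section{Matrices and exterior powers}

This section contains the linear algebra that we need. We write $\|\cdot\|$ for Euclidean norms and the associated operator norms, $\|\cdot\|_F$ for the Frobenius norm, and $e_1,\dots,e_d$ for the standard basis of $\R^d$.

\subsection{Conjugation with prescribed symmetric part}

For $Y\in GL(d,\R)$ and a symmetric matrix $S$, set $\Pi:=Y^TY$ and
\[
\Xi:=2\int_0^\infty e^{-u\Pi}Se^{-u\Pi}\,du,\qquad
\cR(Y,S):=\Xi\Pi,\qquad \cQ(Y,S):=Y\Xi Y^T .
\]
Both maps are linear in $S$ and continuous in $Y$. The point of the next lemma is that its bounds do not depend on $Y$.

\begin{lemma}\label{lem:transfer}
The matrices $R=\cR(Y,S)$ and $Q=\cQ(Y,S)$ satisfy
\begin{enumerate}
\item $QY=YR$,
\item $R+R^T=2S$,
\item $R=Q=sI$ if $S=sI$,
\item $\|Q\|\le\|S\|$ and $\|R\|\le 2\sqrt d\,\|S\|$.
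\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (i) is immediate. The matrix $\Xi$ is symmetric and solves the Lyapunov equation $\Xi\Pi+\Pi\Xi=2S$, which is (ii). For $S=I$ we have $\Xi=\Pi^{-1}$, which gives (iii).

The map $S\mapsto\cQ(Y,S)$ preserves the order of symmetric matrices. Hence $-\|S\|I\le Q\le\|S\|I$ by (iii). In an orthonormal eigenbasis of $\Pi$ with eigenvalues $p_j>0$, we have
\[
R_{jk}=\frac{2p_k}{p_j+p_k}\,S_{jk}.
\]
Thus $\|R\|\le\|R\|_F\le2\|S\|_F\le2\sqrt d\,\|S\|$.
\end{proof}

The bound on $Q$ is a case of the arithmetic-geometric mean inequality for matrices, see \cite{BD93}.

\subsection{Angles on exterior powers}\label{sec:angles}

We equip $\wedge^L\R^d$ with the inner product for which the elements $e_{i_1}\wedge\dots\wedge e_{i_L}$, $i_1<\dots<i_L$, are orthonormal. A matrix $M$ induces the map
\[
\hat M^L(u_1\wedge\dots\wedge u_L):=\sum_{k=1}^L u_1\wedge\dots\wedge Mu_k\wedge\dots\wedge u_L .
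\]
It is linear in $M$ and satisfies $\|\hat M^L\|\le L\|M\|$ (see \cite[Sec.~2]{Noe21}). If $M$ is diagonal, then $\hat M^L$ is diagonal with entries $M_{i_1i_1}+\dots+M_{i_Li_L}$.

Fix a reference vector $\lambda\in\R^d_\le$. A \emph{block} is a maximal set of indices on which $\lambda$ is constant. The blocks are separated by the dimensions
\[
\cJ:=\{1\le L<d\mid \lambda_L<\lambda_{L+1}\}.
\]
Let $\cK$ be the compact group of orthogonal matrices that are block diagonal with respect to these blocks. For an orthogonal matrix $O=[o_1,\dots,o_d]$ we put
\[
c_L(O):=\langle o_1\wedge\dots\wedge o_L,\ e_1\wedge\dots\wedge e_L\rangle,\qquad
\omega(O):=\max_{L\in\cJ}\sqrt{1-c_L(O)^2},
\]
with $\omega:=0$ if $\cJ=\emptyset$. Finally, we define constants that depend only on $d$ and $\lambda$:
\begin{equation}\label{eq:constants}
\begin{gathered}
\gamma:=\min_{L\in\cJ}(\lambda_{L+1}-\lambda_L),\qquad \kappa:=\frac{10\,d^{3/2}}{\gamma},\\
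C:=d(\lambda_d-\lambda_1)\kappa^2,\qquad
\delta_0:=\min\Big\{\frac1{2\kappa},\frac1{C+1}\Big\},
\end{gathered}
\end{equation}
with $\gamma:=1$ if $\cJ=\emptyset$.

\begin{lemma}\label{lem:angles}
For orthogonal $O$ the following hold:
\begin{enumerate}
\item $|O_{kj}|\le\omega(O)$ if $j$ and $k$ lie in different blocks,
\item $|\langle\diag(\lambda)o_j,o_j\rangle-\lambda_j|\le d(\lambda_d-\lambda_1)\,\omega(O)^2$ for all $j$,
\item $\dist(O,\cK)\to0$ as $\omega(O)\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $L\in\cJ$ with $\min(j,k)\le L<\max(j,k)$. The number $c_L(O)$ is the determinant of the upper left $L\times L$ submatrix of $O$. All singular values of this submatrix are at most $1$, so the smallest one is at least $|c_L(O)|$. Hence each of its rows and columns has norm at least $|c_L(O)|$. As the rows and columns of $O$ are unit vectors, (i) follows.

Assertion (ii) follows from (i) and
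\[
\langle\diag(\lambda)o_j,o_j\rangle-\lambda_j=\sum_k(\lambda_k-\lambda_j)O_{kj}^2 .
\]
By (i), the continuous function $\omega$ vanishes only on $\cK$. Compactness of the orthogonal group gives (iii).
\end{proof}

\section{Perturbations of linear systems}

We study the system
\begin{equation}\label{eq:system}
\dot x=A(t)x,\qquad t\ge0,\quad x\in\R^d .
\end{equation}
All coefficient matrices and perturbations are bounded and piecewise continuous, and $\|Q\|_\infty:=\sup_t\|Q(t)\|$.

\subsection{Characteristic exponents}

The \emph{characteristic exponent} of a solution $x\neq0$ is
\[
\chi[x]:=\limsup_{t\to\infty}\frac1t\log\|x(t)\| .
\]
We list exponents in increasing order, as is usual in control theory.

\begin{definition}[{see \cite[Ch.~2]{Adr95}}]\label{def:spectrum}
The \emph{Lyapunov spectrum} of \eqref{eq:system} is the vector $\Lambda(A)=(\Lambda_1,\dots,\Lambda_d)\in\R^d_\le$ for which there is a fundamental matrix $X(t)$ with
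\[
\chi[Xv]=\max\{\Lambda_j\mid v_j\ne0\}\qquad\text{for all } v\neq 0 .
\]
Such a fundamental matrix is called \emph{normal}.
\end{definition}

Normal fundamental matrices exist. The spectrum is unique because the number of indices $j$ with $\Lambda_j\le s$ is the dimension of the space of solutions with exponent at most $s$.

\subsection{The model and its induced systems}

A system with Cauchy matrix $X(t,s)$ is \emph{$L$-dimensionally strongly fast invertible} \cite{QTZ19,Noe21} if there is a constant $c$ with
\[
\|\wedge^LX(t,s)\|\,\|\wedge^LX(s,\tau)\|\le c\,\|\wedge^LX(t,\tau)\|\qquad\text{for all }t\ge s\ge\tau .
\]
For a constant diagonal matrix $D$, the \emph{model} $\dot z=Dz$ satisfies this with $c=1$ for every $L$. It is linked to \eqref{eq:system} as follows.

\begin{lemma}\label{lem:model}
Let $X$ be a fundamental matrix of \eqref{eq:system} and $Y(t):=X(t)e^{-tD}$. Let $S(t)$ be symmetric, bounded and piecewise continuous, and let $Z$ be a fundamental matrix of
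\begin{equation}\label{eq:model}
\dot z=\big(D+\cR(Y(t),S(t))\big)z .
\end{equation}
Then $YZ$ is a fundamental matrix of $\dot x=(A+Q)x$, where $Q(t):=\cQ(Y(t),S(t))$ satisfies $\|Q\|_\infty\le\|S\|_\infty$.
\end{lemma}

\begin{proof}
We have $\dot Y=AY-YD$. With $R=\cR(Y,S)$, Lemma~\ref{lem:transfer} gives
\[
\frac{d}{dt}(YZ)=AYZ+YRZ=(A+Q)YZ
\]
and the bound on $Q$.
\end{proof}

In \eqref{eq:model} we control only the symmetric part of the perturbation. The next lemma shows that this suffices to prescribe the growth rates of the model on a time interval $[a,T]$.

\begin{lemma}\label{lem:frames}
Let $\lambda,\mu\in\R^d_\le$, and let $D$ be diagonal with
\[
\|D-\diag(\lambda)\|+|\mu-\lambda|\le\delta,\qquad 0<\delta\le\delta_0 .
\]
Set $r:=\delta+C\delta^2$. Let $Y:[0,\infty)\to GL(d,\R)$ be continuous and $0<a<T$. Then there is a symmetric, piecewise continuous $S(t)$ with $\|S\|_\infty\le r$ and $S(t)=-rI$ for $t\notin[a,T]$, such that \eqref{eq:model} has a fundamental matrix $Z=O\Theta$ with the following properties:
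\begin{enumerate}
\item $O(t)$ is orthogonal, $O(t)=I$ for $t\ge T$, and $\omega(O(0))\le e^{-\gamma a/2}$,
\item $\Theta(t)$ is upper triangular, $\Theta(0)=I$, and $\Theta_{jj}(T)\ge e^{\mu_jT-2ra}$ for all $j$,
\item $\|\Theta(t)e_j\|\le c_0(1+t)^de^{\mu_jt}$ for all $j$ and $t\ge0$, where $c_0$ depends only on $d$ and $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The frame.} For a matrix $N$ with strictly lower triangular part $N_-$, put $\Omega(N):=N_--N_-^T$. Define
\[
S(t,O):=\begin{cases}
O\,\diag\big(\mu_j-\langle Do_j,o_j\rangle\big)_{j}\,O^T,& t\in[a,T],\\
-rI,& t\notin[a,T],
\end{cases}
\]
and $M(t,O):=D+\cR(Y(t),S(t,O))$. We solve the continuous $QR$ equation
\[
\dot O=O\,\Omega(O^TM(t,O)O),\qquad O(T)=I .
\]
Its right-hand side is polynomial in $O$, piecewise continuous in $t$ and tangent to the compact orthogonal group. So there is a unique orthogonal solution on $[0,\infty)$. From now on $S$, $M$ and $R:=M-D$ are evaluated along it. For $t>T$ the matrix $M=D-rI$ is diagonal, and hence $O(t)=I$.

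The matrix $U:=O^TMO-\Omega(O^TMO)$ is upper triangular. Let $\Theta$ solve $\dot\Theta=U\Theta$ with $\Theta(0)=I$. Then $Z:=O\Theta$ solves $\dot Z=MZ$. By Lemma~\ref{lem:transfer}(ii),
\begin{equation}\label{eq:diagonal}
U_{jj}=\langle(D+S)o_j,o_j\rangle=\begin{cases}\mu_j,& t\in[a,T],\\ \langle Do_j,o_j\rangle-r,& t\notin[a,T].\end{cases}
\end{equation}
Moreover, Lemma~\ref{lem:angles}(ii) and \eqref{eq:constants} show that
\begin{equation}\label{eq:feedback}
\omega(O)\le\kappa\delta\quad\Longrightarrow\quad
|\mu_j-\langle Do_j,o_j\rangle|\le\delta+C\delta^2=r\le2\delta\quad\text{for all }j .
\end{equation}

\emph{The angles.} We claim that $\omega(O(t))\le\kappa\delta$ for all $t$. This is trivial if $\cJ=\emptyset$. For $L\in\cJ$ write
\[
\hat e:=e_1\wedge\dots\wedge e_L,\qquad w:=o_1\wedge\dots\wedge o_L,\qquad c_L=\langle w,\hat e\rangle .
\]
The vector $(\wedge^LZ)\hat e=\Theta_{11}\cdots\Theta_{LL}\,w$ solves the induced system $\dot{\hat z}=\hat M^L\hat z$. Since $\|w\|=1$, it follows that
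\[
\dot w=\hat M^Lw-\langle\hat M^Lw,w\rangle w,\qquad
\dot c_L=\langle\hat M^Lw,\ \hat e-c_Lw\rangle .
\]
For $j\le L<k$ we have $D_{kk}-D_{jj}\ge\gamma-2\delta\ge\gamma/2$. Thus $\hat e$ is an eigenvector of the diagonal map $\hat D^L$, and all other diagonal entries exceed its eigenvalue by at least $\gamma/2$. Using $\|\hat e-c_Lw\|^2=1-c_L^2$, we obtain
\begin{equation}\label{eq:riccati}
\dot c_L\le-\frac\gamma2\,c_L(1-c_L^2)+d\,\|R\|\sqrt{1-c_L^2}\qquad\text{whenever }c_L\ge0 .
\end{equation}

Recall that $\omega(O(T))=0$. Suppose that $\omega(O(t))=\kappa\delta$ for some $t\in[a,T)$, and let $t_*$ be the largest such time. Then $\omega(O(t))<\kappa\delta\le1/2$ on $(t_*,T]$. Choose $L\in\cJ$ with $1-c_L(t_*)^2=(\kappa\delta)^2$. Since $c_L(T)=1$, continuity gives $c_L(t_*)\ge\sqrt3/2$. By \eqref{eq:feedback} and Lemma~\ref{lem:transfer}(iv), we have $\|R(t_*)\|\le4\sqrt d\,\delta$. So the right derivative satisfies
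\[
\dot c_L(t_*)\le\kappa\delta\Big(-\frac{\sqrt3}{4}\gamma\kappa\delta+4d^{3/2}\delta\Big)
=\kappa\delta^2d^{3/2}\Big(4-\frac{5\sqrt3}{2}\Big)<0 .
\]
Hence $\omega(O(t))>\kappa\delta$ shortly after $t_*$, a contradiction. This proves the claim on $[a,T]$.

On $[0,a)$ we have $M=D-rI$, so $w(t)$ is a positive multiple of $e^{(t-a)\hat D^L}w(a)$. The gap of $\hat D^L$ yields
\[
\frac{\sqrt{1-c_L(t)^2}}{c_L(t)}\le e^{-\gamma(a-t)/2}\,\frac{\sqrt{1-c_L(a)^2}}{c_L(a)}\le e^{-\gamma(a-t)/2}.
\]
The first inequality gives the claim on $[0,a]$, and the second completes (i). By \eqref{eq:feedback} we now have $\|S\|_\infty\le r$.

\emph{The triangular factor.} By \eqref{eq:diagonal} and \eqref{eq:feedback}, we have $\mu_j-2r\le U_{jj}\le\mu_j$ at all times, with $U_{jj}=\mu_j$ on $[a,T]$. This proves (ii). Furthermore, $\|U\|\le\sqrt2\,\|M\|_F$ is bounded in terms of $d$ and $\lambda$. The entries of the $j$-th column of $\Theta$ solve
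\[
\dot\Theta_{kj}=U_{kk}\Theta_{kj}+\sum_{k<l\le j}U_{kl}\Theta_{lj},\qquad U_{kk}\le\mu_k\le\mu_j\qquad(k\le j).
\]
Variation of constants and downward induction on $k$ bound $|\Theta_{kj}(t)|$ by a constant times $(1+t)^{j-k}e^{\mu_jt}$. This is (iii).
\end{proof}

\subsection{Perturbations near a reference spectrum}

The following proposition is the local form of our main theorem. The reference vector $\lambda$ may differ from both spectra, which lets us split and merge exponents by the same argument.

\begin{proposition}\label{prop:local}
Let $\lambda\in\R^d_\le$, with $C$ and $\delta_0$ as in \eqref{eq:constants}. If $\mu\in\R^d_\le$ and
\[
|\Lambda(A)-\lambda|+|\mu-\lambda|<\delta\le\delta_0,
\]
then there is a perturbation $Q$ with $\|Q\|_\infty\le\delta+(C+1)\delta^2$ and $\Lambda(A+Q)=\mu$.
\end{proposition}

We first realize a single exponent on a single time window and then glue infinitely many windows. For the rest of this subsection, fix the data of the proposition and a normal fundamental matrix $X$ of \eqref{eq:system}. Set
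\[
\Lambda:=\Lambda(A),\qquad r:=\delta+C\delta^2,\qquad \bar X(t):=e^{-rt}X(t).
\]
Thus $\bar X$ belongs to the perturbation $-rI$, which is used between the windows. We call $\eta>0$ \emph{admissible} if $|\Lambda-\lambda|+|\mu-\lambda|+4\eta\le\delta$.

\begin{lemma}\label{lem:window}
For each admissible $\eta$ there is a constant $c(\eta)$ with the following property. Given $K\in\cK$, an index $i$ and $n\ge1$, there are a time $T\ge n$, a perturbation $Q$ with $\|Q\|_\infty\le r$, and a fundamental matrix $\tilde X$ of $\dot x=(A+Q)x$ such that
\begin{enumerate}
\item $\tilde X(t)=\bar X(t)P$ for $t\le n$, where $\dist(P,\cK)\le1/n$,
\item $\tilde X(t)=\bar X(t)KV$ for $t\ge T$, where $V$ is upper triangular and invertible,
\item $\|\tilde X(t)e_j\|\le c(\eta)e^{(\mu_j+\eta)t}$ for all $j$ and $t\ge0$,
\item $\|\tilde X(T)e_i\|\ge e^{(\mu_i-3\eta)T}$, and $\|\tilde X(T)e_j\|\le\frac1n\|\tilde X(T)e_i\|$ for $j<i$.
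\end{enumerate}
\end{lemma}

\begin{proof}
Put $\nu_j:=\chi[XKe_j]=\max\{\Lambda_k\mid K_{kj}\ne0\}$. Only indices $k$ from the block of $j$ occur, so $|\nu_j-\lambda_j|\le|\Lambda-\lambda|$. Define a diagonal matrix $D$ by
\[
D_{ii}:=\nu_i+\eta,\qquad D_{jj}:=\nu_j+4\eta\quad(j\ne i),
\]
and set $Y(t):=X(t)Ke^{-tD}$. Since $\eta$ is admissible, $D$ satisfies the assumption of Lemma~\ref{lem:frames}.

The number $c_1:=\sqrt d\,\max_k\sup_te^{-(\Lambda_k+\eta)t}\|X(t)e_k\|$ is finite and does not depend on $K$, $i$ or $n$. As $Ke_j$ is a unit vector that involves only indices $k$ with $\Lambda_k\le\nu_j$, we get
\begin{equation}\label{eq:Yupper}
\|Y(t)e_i\|\le c_1,\qquad \|Y(t)e_j\|\le c_1e^{-3\eta t}\quad(j\ne i)
\end{equation}
for all $t\ge0$. By the definition of $\nu_i$, there are arbitrarily large $T$ with
\begin{equation}\label{eq:Ylower}
\|Y(T)e_i\|\ge e^{-2\eta T}.
\end{equation}

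Using Lemma~\ref{lem:angles}(iii), fix $a>n$ so large that $\omega(O)\le e^{-\gamma a/2}$ implies $\dist(O,\cK)\le1/n$. Take $T>a$ satisfying \eqref{eq:Ylower}, and let $S$, $O$ and $\Theta$ be given by Lemma~\ref{lem:frames}. Lemma~\ref{lem:model}, applied to $XK$, shows that
\[
\tilde X:=YO\Theta
\]
is a fundamental matrix for the perturbation $Q:=\cQ(Y,S)$, and that $\|Q\|_\infty\le r$.

Outside $[a,T]$ we have $Q=-rI$. Hence (i) holds with $P=KO(0)$, and (ii) holds with $V=e^{rT}e^{-TD}\Theta(T)$. Assertion (iii) follows from $\|Y(t)\|\le\sqrt d\,c_1$ and Lemma~\ref{lem:frames}(iii).

Since $O(T)=I$, we have
\[
\tilde X(T)e_j=\sum_{k\le j}\Theta_{kj}(T)\,Y(T)e_k .
\]
Let $j\le i$. By \eqref{eq:Yupper} and Lemma~\ref{lem:frames}(iii), the terms with $k<i$ contribute at most
\[
d\,c_0c_1(1+T)^de^{(\mu_i-3\eta)T}.
\]
The only other term occurs for $k=j=i$. By \eqref{eq:Ylower} and Lemma~\ref{lem:frames}(ii), its norm is at least
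\[
e^{-2ra}e^{(\mu_i-2\eta)T}.
\]
None of $a$, $c_0$, $c_1$ depends on $T$. So (iv) holds once $T$ is chosen large enough.
\end{proof}

In Lemma~\ref{lem:window} the final matrix $K$ can be prescribed, but the initial matrix $P$ cannot. Each window therefore depends on the next one. We resolve this by preparing finitely many options for every window.

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Choose admissible numbers $\eta_k\to0$ and a sequence of indices $i_k$ that takes each value $1,\dots,d$ infinitely often.

\emph{The options.} We construct finite sets $\cF_k\subset\cK$ and numbers $N_k\ge1$ inductively, starting with $N_0:=1$. In step $k\ge1$, choose $n_k\ge kN_{k-1}^2$. If $k\ge2$, we also require that the numbers $b_{k-1,K}$ and $\rho_{k-1,K}$ from the previous step satisfy
\begin{equation}\label{eq:nk}
n_k\ge b_{k-1,K}+1\quad\text{and}\quad n_k\ge1/\rho_{k-1,K}\qquad\text{for all }K\in\cF_{k-1}.
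\end{equation}
For every $K\in\cK$, apply Lemma~\ref{lem:window} with $\eta_k$, $i_k$ and $n_k$. Denote the resulting objects by $X_{k,K}$, $P_{k,K}$, $V_{k,K}$ and $T_{k,K}$. Next choose $b_{k,K}\ge T_{k,K}$ with
\begin{equation}\label{eq:bk}
\sqrt d\,c(\eta_{k+1})\,\|V_{k,K}\|\,N_{k-1}\le e^{\eta_{k+1}b_{k,K}},
\end{equation}
and then $\rho_{k,K}\in(0,1/4]$ with
\begin{equation}\label{eq:rhok}
4\rho_{k,K}\,\|X(t)\|\,\|X(t)^{-1}\|\le\delta^2\qquad\text{for }t\in[b_{k,K},b_{k,K}+1].
\end{equation}
By compactness, there is a finite set $\cF_k\subset\cK$ such that the open balls of radius $\rho_{k,K}$ around the points $K\in\cF_k$ cover $\cK$. We finish the step by setting
\[
N_k:=N_{k-1}\max_{K\in\cF_k}\max\big(\|V_{k,K}\|,\|V_{k,K}^{-1}\|\big).
\]

Let $K'\in\cF_{k+1}$. By Lemma~\ref{lem:window}(i), \eqref{eq:nk} and the covering property, there is $K=:\pi_k(K')\in\cF_k$ with $\|P_{k+1,K'}-K\|\le2\rho_{k,K}$. The sets $\cF_k$ are finite and nonempty. So K\"onig's lemma gives a sequence $K_k\in\cF_k$ with $K_k=\pi_k(K_{k+1})$ for all $k$. We fix it and drop the second subscript from now on.

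\emph{The perturbation.} Let $W_0:=I$ and $W_k:=V_kW_{k-1}$. These matrices are upper triangular and satisfy $\|W_k^{\pm1}\|\le N_k$. With $b_0:=-1$ we have $b_{k-1}+1\le n_k\le T_k\le b_k$. Define
\[
\tilde X(t):=\begin{cases}
X_k(t)W_{k-1},& t\in[b_{k-1}+1,b_k],\\
\bar X(t)G_k(t)W_k,& t\in[b_k,b_k+1],
\end{cases}
\]
for $k\ge1$, where
\[
G_k(t):=K_k+(t-b_k)(P_{k+1}-K_k).
\]
By Lemma~\ref{lem:window}(i) and (ii), on $[b_k,b_k+1]$ we have
\[
\bar XK_kW_k=X_kW_{k-1}\qquad\text{and}\qquad \bar XP_{k+1}W_k=X_{k+1}W_k .
\]
Hence $\tilde X$ is continuous, and on $[b_k,b_k+1]$ it is a convex combination of $X_kW_{k-1}$ and $X_{k+1}W_k$.

Since $\|G_k-K_k\|\le2\rho_k\le1/2$, the matrix $G_k$ is invertible with $\|G_k^{-1}\|\le2$. Thus $\tilde X$ is a fundamental matrix for a piecewise continuous perturbation $Q$. On $[b_{k-1}+1,b_k]$ we have $\|Q\|\le r$. On $[b_k,b_k+1]$ we have
\[
Q=-rI+X\dot G_kG_k^{-1}X^{-1},
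\]
so $\|Q\|\le r+\delta^2$ by \eqref{eq:rhok}. This is the required bound.

\emph{The exponents.} Let $k\ge2$ and $t\ge b_{k-1}$. We use that $W_{k-1}$ is upper triangular, that $\mu$ is nondecreasing, and that $\|W_{k-1}\|\le\|V_{k-1}\|N_{k-2}$. Lemma~\ref{lem:window}(iii) and \eqref{eq:bk} then give
\[
\|X_k(t)W_{k-1}e_j\|\le\sqrt d\,\|W_{k-1}\|\,c(\eta_k)e^{(\mu_j+\eta_k)t}\le e^{(\mu_j+2\eta_k)t}.
\]
It follows that $\chi[\tilde Xe_j]\le\mu_j$ for every $j$.

Now let $v\ne0$, and let $v_i$ be its last nonzero coordinate. We have just shown that $\chi[\tilde Xv]\le\mu_i$. Consider the infinitely many $k$ with $i_k=i$. The last nonzero coordinate of $W_{k-1}v$ is again the $i$-th one. Its absolute value is at least $|v_i|/N_{k-1}$, while $\|W_{k-1}v\|\le N_{k-1}\|v\|$. For large $k$, Lemma~\ref{lem:window}(iv) yields
\begin{align*}
\|\tilde X(T_k)v\|&\ge\Big(\frac{|v_i|}{N_{k-1}}-\frac{\sqrt d\,N_{k-1}\|v\|}{n_k}\Big)\|X_k(T_k)e_i\|\\
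&\ge\frac1{N_{k-1}}\Big(|v_i|-\frac{\sqrt d\,\|v\|}{k}\Big)e^{(\mu_i-3\eta_k)T_k}.
\end{align*}
Since $T_k\ge kN_{k-1}^2$, we conclude that $\chi[\tilde Xv]=\mu_i$. By Definition~\ref{def:spectrum}, $\tilde X$ is normal and $\Lambda(A+Q)=\mu$.
\end{proof}

\subsection{Openness of the Lyapunov spectrum}

The constants in Proposition~\ref{prop:local} depend on $\lambda$ but not on $A$, and the bound equals $\delta$ to first order. This allows us to move the spectrum along a segment with an arbitrarily small loss.

\begin{theorem}\label{thm:open}
For every $\mu\in\R^d_\le$ and every $r>|\mu-\Lambda(A)|$ there is a perturbation $Q$ with $\|Q\|_\infty<r$ and $\Lambda(A+Q)=\mu$.
\end{theorem}

\begin{proof}
We may assume that $\Delta:=|\mu-\Lambda(A)|>0$. Choose $\epsilon>0$ with $(1+\epsilon)^2\Delta<r$. The segment
\[
\lambda(s):=(1-s)\Lambda(A)+s\mu,\qquad s\in[0,1],
\]
lies in $\R^d_\le$. Let $C(s)$ and $\delta_0(s)$ be the constants \eqref{eq:constants} of $\lambda(s)$, and put
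\[
h(s):=\frac1{(1+\epsilon)\Delta}\min\Big\{\delta_0(s),\frac{\epsilon}{C(s)+1}\Big\}>0 .
\]
Cousin's lemma, which applies to any positive function $h$, gives a partition $0=s_0<\dots<s_p=1$ and points $\tau_m\in[s_{m-1},s_m]$ with $s_m-s_{m-1}<h(\tau_m)$. Set $\delta_m:=(1+\epsilon)(s_m-s_{m-1})\Delta$. Then
\[
|\lambda(s_{m-1})-\lambda(\tau_m)|+|\lambda(s_m)-\lambda(\tau_m)|=(s_m-s_{m-1})\Delta<\delta_m\le\delta_0(\tau_m).
\]
By Proposition~\ref{prop:local} with reference vector $\lambda(\tau_m)$, any system with spectrum $\lambda(s_{m-1})$ has a perturbation of norm at most $(1+\epsilon)\delta_m$ with spectrum $\lambda(s_m)$. We apply this for $m=1,\dots,p$. The sum of the perturbations has norm at most $(1+\epsilon)^2\Delta<r$.
\end{proof}

\begin{remark}
The bound in Theorem~\ref{thm:open} is optimal in every dimension. Moreover, $Q$ can be chosen smooth.
\end{remark}

\begin{proof}
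For $A=0$, Gr\"onwall's inequality gives $|\Lambda(Q)|\le\|Q\|_\infty$ for every $Q$. This proves optimality.

Let $Q$ be as in the theorem, with fundamental matrix $\tilde X$. By cutting off and mollifying on each unit interval, we find a smooth $Q'$ with $\|Q'\|_\infty\le\|Q\|_\infty$ and $\int_0^\infty e^{t^2}\|Q'-Q\|\,dt<\infty$. The matrix $E:=\tilde X^{-1}(Q'-Q)\tilde X$ satisfies $\int_t^\infty\|E\|=O(e^{-ct})$ for every $c$. So $\dot G=EG$ has a fundamental matrix with $\|G(t)-I\|=O(e^{-ct})$ for every $c$. Then $\tilde XG$ is a fundamental matrix for $A+Q'$, and $\chi[\tilde XGv]=\chi[\tilde Xv]$ for all $v\neq0$.
\end{proof}

Theorem~\ref{thm:open} also describes the \emph{spectral sets} $\Sigma_r(A):=\{\Lambda(A+Q)\mid\|Q\|_\infty<r\}$.

\begin{corollary}
For all $r,s>0$, the set $\Sigma_r(A)$ is open in $\R^d_\le$, and its $s$-neighborhood in $\R^d_\le$ is contained in $\Sigma_{r+s}(A)$. In particular, if $\|Q_n\|_\infty\to0$ and $\Lambda(A+Q_n)\to\mu$, then arbitrarily small perturbations of $A$ have exactly the spectrum $\mu$.
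\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:open} to the systems $A+Q$ with $\|Q\|_\infty<r$.
\end{proof}

\section{Assignment of Lyapunov exponents}

We now realize the perturbations from Theorem~\ref{thm:open} by feedback. In this section $X(t,s)$ denotes the Cauchy matrix of the free system.

\subsection{Continuous time}

Consider $\dot x=A(t)x+B(t)u$ with $A$ and $B$ bounded and piecewise continuous, and put
\[
W(t,t_0):=\int_{t_0}^tX(t_0,s)B(s)B(s)^TX(t_0,s)^T\,ds .
\]

\begin{definition}[\cite{Kal60}]
The pair $(A,B)$ is \emph{uniformly completely controllable} if there are $\vartheta,\alpha>0$ with $W(t_0+\vartheta,t_0)\ge\alpha I$ for all $t_0\ge0$.
\end{definition}

\begin{theorem}\label{thm:assign}
Let $(A,B)$ be uniformly completely controllable. There are $\ell,\delta>0$, depending only on $\vartheta$, $\alpha$, $\|A\|_\infty$ and $\|B\|_\infty$, with the following property. For every $\mu\in\R^d_\le$ with $|\mu-\Lambda(A)|<\delta$ there is a piecewise continuous feedback $F$ with
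\[
\|F\|_\infty\le\ell\,|\mu-\Lambda(A)|\qquad\text{and}\qquad\Lambda(A+BF)=\mu .
\]
\end{theorem}

We use the known property of \emph{uniform local attainability} (see \cite{MP12}) and include its short proof.

\begin{lemma}\label{lem:attain}
Let $(A,B)$ be uniformly completely controllable. There are $\beta,\ell_1>0$, depending on the same quantities, with the following property. For $t_0\ge0$ and $\|H-I\|\le\beta$, some piecewise continuous feedback $F$ on $[t_0,t_0+\vartheta]$ with $\|F\|_\infty\le\ell_1\|H-I\|$ gives the closed-loop system the Cauchy matrix $X(t_0+\vartheta,t_0)H$ over this interval.
\end{lemma}

\begin{proof}
With $W:=W(t_0+\vartheta,t_0)$, set
\begin{align*}
Z(t)&:=X(t,t_0)\big(I+W(t,t_0)W^{-1}(H-I)\big),\\
V(t)&:=B(t)^TX(t_0,t)^TW^{-1}(H-I).
\end{align*}
Then $\dot Z=AZ+BV$, $Z(t_0)=I$ and $Z(t_0+\vartheta)=X(t_0+\vartheta,t_0)H$. The matrices $X(t,t_0)^{\pm1}$, $W(t,t_0)$ and $W^{-1}$ are uniformly bounded for $t\in[t_0,t_0+\vartheta]$. So for small $\beta$, the matrix $Z(t)$ is invertible with uniformly bounded inverse. Take $F:=VZ^{-1}$.
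\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:assign}]
If $\mu=\Lambda(A)$, take $F=0$. Otherwise assume $\delta\le1/2$. Theorem~\ref{thm:open} gives $Q$ with $\Lambda(A+Q)=\mu$ and $\|Q\|_\infty\le2|\mu-\Lambda(A)|\le1$. Let $\tilde X(t,s)$ be the Cauchy matrix of $A+Q$, and set $t_n:=n\vartheta$. The matrices $H_n:=X(t_n,t_{n+1})\tilde X(t_{n+1},t_n)$ satisfy
\[
\|H_n-I\|=\Big\|\int_{t_n}^{t_{n+1}}X(t_n,s)Q(s)\tilde X(s,t_n)\,ds\Big\|\le\vartheta e^{(2\|A\|_\infty+1)\vartheta}\|Q\|_\infty .
\]
For small $\delta$, Lemma~\ref{lem:attain} applies on every interval $[t_n,t_{n+1}]$ and gives a feedback with the required bound. The Cauchy matrices of $A+BF$ and $A+Q$ agree at the times $t_n$. Both systems have bounded coefficients, so their spectra coincide.
\end{proof}

\subsection{Discrete time}

Now consider $x_{n+1}=A_nx_n$, $n\ge0$, with invertible matrices satisfying $\|A_n^{\pm1}\|\le a$. The spectrum $\Lambda(A)$ is defined as before. Following \cite{CMNPZ21}, we use multiplicative perturbations.

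\begin{theorem}\label{thm:discrete}
For every $\mu\in\R^d_\le$ and every $r>|\mu-\Lambda(A)|$ there are invertible matrices $H_n$ with $\|H_n^{\pm1}-I\|\le e^r-1$ such that $x_{n+1}=A_nH_nx_n$ has the spectrum $\mu$.
\end{theorem}

\begin{proof}
Choose $J_n\in\{I,\diag(-1,1,\dots,1)\}$ recursively so that $A_n':=J_{n+1}A_nJ_n$ has positive determinant. By polar decomposition, $A_n'=e^{E_n}e^{S_n}$ with $E_n$ skew-symmetric, $S_n$ symmetric, $\|E_n\|\le\pi$ and $\|S_n\|\le\log a$. Choose $r_1>|\mu-\Lambda(A)|$ and $\epsilon\in(0,1)$ with $r_1(1+\epsilon a^2)\le r$.

We define a differential system on $[n,n+1)$ as follows. Its coefficient matrix is $0$ for time $1-\epsilon$, then $2S_n/\epsilon$ for time $\epsilon/2$, and finally $2E_n/\epsilon$ for time $\epsilon/2$. This system is bounded, its Cauchy matrix satisfies $\Phi(n+1,n)=A_n'$, and its spectrum is $\Lambda(A)$. Theorem~\ref{thm:open} provides a perturbation $Q$ with $\|Q\|_\infty<r_1$ and spectrum $\mu$.

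The perturbed Cauchy matrix over $[n,n+1]$ equals $A_n'G_n(n+1)$, where
\[
\dot G_n=\Phi(t,n)^{-1}Q(t)\Phi(t,n)\,G_n,\qquad G_n(n)=I .
\]
We have $\Phi(t,n)=I$ on $[n,n+1-\epsilon]$ and $\|\Phi(t,n)^{\pm1}\|\le a$ on $[n,n+1]$. So the norm of the coefficient in this equation has integral at most $r_1(1+\epsilon a^2)\le r$. Hence $\|G_n(n+1)^{\pm1}-I\|\le e^r-1$. The matrices $H_n:=J_nG_n(n+1)J_n$ satisfy the same bound and
\[
A_nH_n=J_{n+1}A_n'G_n(n+1)J_n ,
\]
so they give the spectrum $\mu$.
\end{proof}

For the control system $x_{n+1}=A_nx_n+B_nu_n$ with bounded $B_n$, put
\[
W(n,n_0):=\sum_{k=n_0}^{n-1}X(n_0,k+1)B_kB_k^TX(n_0,k+1)^T .
\]
Uniform complete controllability means that $W(n_0+\vartheta,n_0)\ge\alpha I$ for some $\vartheta\in\mathbb N$, some $\alpha>0$ and all $n_0$.

\begin{corollary}
If $(A_n,B_n)$ is uniformly completely controllable, then its Lyapunov spectrum is proportionally locally assignable, and the closed-loop matrices can be chosen with uniformly bounded inverses.
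\end{corollary}

\begin{proof}
Lemma~\ref{lem:attain} holds in discrete time. Indeed, with $W:=W(n_0+\vartheta,n_0)$, the matrices
\begin{align*}
Z_n&:=X(n,n_0)\big(I+W(n,n_0)W^{-1}(H-I)\big),\\
V_n&:=B_n^TX(n_0,n+1)^TW^{-1}(H-I)
\end{align*}
satisfy $Z_{n+1}=A_nZ_n+B_nV_n$. For $H$ close to $I$ we take $F_n:=V_nZ_n^{-1}$. Then $A_n+B_nF_n=Z_{n+1}Z_n^{-1}$ has a uniformly bounded inverse.

Let $0<|\mu-\Lambda(A)|\le1/2$ and apply Theorem~\ref{thm:discrete} with $r=2|\mu-\Lambda(A)|$. Over any $\vartheta$ consecutive steps, the perturbed Cauchy matrix has the form $X(n_0+\vartheta,n_0)H$ with $\|H-I\|\le c\,r$, where $c$ depends only on $a$ and $\vartheta$. For small $r$ we realize these matrices by feedback and conclude as in the proof of Theorem~\ref{thm:assign}.
\end{proof}

\end{document}
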